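\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\SEP}{SEP}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\NTriv}{NonTriv}
\DeclareMathOperator{\Robust}{Robust}
\DeclareMathOperator{\GAP}{GAP}
\DeclareMathOperator{\Y}{Y}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\IN}{IN}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\id}{id}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bI}{\mathbb I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\NP}{\mathbf{NP}}
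\newcommand{\rest}[1]{{\upharpoonright}_{#1}}
\newcommand{\problem}[2]{\par\smallskip\noindent
\fbox{\parbox{0.95\textwidth}{\emph{#1.}\\ Question: #2}}\par\smallskip}

\begin{document}

\title[Linear Gap Theorems]{Linear Gap Theorems for Robust Satisfiability: All Finite Templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gap theorems say that it is $\NP$-hard to tell constraint instances without solutions from instances with a rich supply of them. Ham obtained such theorems for Boolean templates and partial assignments on two variables, and Ham and Jackson for core templates and any fixed number of variables. We prove a gap theorem for all finite templates that covers all numbers of variables at once. Our YES instances have no implied constraints, and every set of $k$ of their variables lies in a retract with $O(k)$ elements. Whether a partial assignment on $k$ variables extends to a solution is then decided by a primitive positive formula with $O(k)$ variables, and we show that this linear bound is optimal unless $\mathbf P=\NP$.

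We also determine exactly when the gaps occur. For separation, for quasivariety membership, and for robust satisfiability at each fixed $k$, the boundary between polynomial time and $\NP$-completeness is read off from one ideal of the endomorphism monoid of the template.
\end{abstract}

\maketitle

\section{Introduction}
The constraint satisfaction problem $\CSP(\bA)$ over a finite relational structure $\bA$ asks whether an input structure has a homomorphism to $\bA$. Schaefer~\cite{Schaefer} showed that on a two-element domain each such problem is tractable or $\NP$-complete. Feder and Vardi~\cite{FV} conjectured the same for all finite domains, and Bulatov~\cite{Bulatov} and Zhuk~\cite{Zhuk} proved it.

Several related problems ask for a whole family of solutions. In the \emph{separation} problem, any two variables must be distinguished by some solution. In \emph{quasivariety membership}, any constraint that is absent from the instance must in addition be violated by some solution. In \emph{$(k,\cF)$-robust satisfiability}, any assignment on $k$ variables must extend to a solution, provided that it passes a finite list $\cF$ of local tests. Replacing a template by its core can change the complexity of these problems, so the classification for cores does not settle them.

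Hardness proofs for such problems tend to produce a \emph{gap}: the instance constructed either has all the solutions required or has none. This was seen for particular templates by Gottlob~\cite{Gottlob}, by Abramsky, Gottlob and Kolaitis~\cite{AGK} and by Jackson~\cite{Jackson}. Ham's Gap Trichotomy Theorem~\cite{Ham} classifies the gaps for Boolean templates, with YES instances that are separable and $(2,\cF)$-robust. The strongest general result that we know of is the All or Nothing Theorem of Ham and Jackson~\cite{HJ}. It states that if $\bA$ is a core without a weak near unanimity polymorphism, then for each $k$ there is an $\cF$ such that it is $\NP$-hard to distinguish unsatisfiable instances from $(k,\cF)$-robust members of the quasivariety of $\bA$. That paper also announces the Boolean trichotomy for each fixed $k$. In all of these results, $k$ is fixed before the reduction is chosen.

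Our main result, the Linear Gap Theorem (Theorem~\ref{thm:main}), removes both the restriction on $k$ and the restriction on the template. In its YES instances, \emph{every} non-empty set $S$ of variables lies in a retract with at most $C|S|$ elements, where $C$ depends only on $|A|$. A single reduction therefore gives robustness for all $k$, even for $k$ proportional to the size of the instance, with tests involving at most $Ck$ variables. For example, it is $\NP$-hard to distinguish graphs that are not $3$-colourable from $3$-colourable graphs in which every non-empty vertex set $S$ lies in a retract with at most $C|S|$ vertices. Theorem~\ref{thm:optimal} shows that the tests cannot be made sublinear in $k$, unless $\mathbf P=\NP$.

The algebraic invariant that locates the gaps is the set $\Sigma(\bA)$ of maps $x\mapsto s(x,x,x,x)$, where $s$ is a Siggers polymorphism of $\bA$. Each of the problems above is tractable if the members of $\Sigma(\bA)$ supply the solutions that it demands of $\bA$ itself, and otherwise has a gap. We obtain dichotomies for all three problems over arbitrary finite templates. Jackson~\cite{Jackson} has announced work in progress with Barto and Ham classifying the complexity of quasivariety membership. We have not seen that work, and we claim no priority for that dichotomy as distinct from the corresponding linear gap.

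The proof draws on several known ideas. We start from the PCP Theorem~\cite{AS,ALMSS} and spend its soundness gap on allowing each constraint a small proportion of errors. This slack plays the role of the redundant copies of variables in~\cite{Gottlob}. To get enough expansion we use the concatenation of Moshkovitz~\cite{Mosh} (see also~\cite{BSVV}), and we put variables on edges and constraints on vertices as in expander codes~\cite{SS}. Closure arguments like ours are familiar from proof complexity~\cite{AR}. Finally, we replace constraints by direct powers of the template, as in Barto, Bul\'in, Krokhin and Opr\v sal~\cite{BBKO}. The key point is that repairing a solution near a small set of constraints induces a retraction of the resulting structure.

\subsection{Organisation of article}
Section~\ref{sec:problems} defines the problems and the class of YES instances. Section~\ref{sec:back} introduces $\Sigma(\bA)$, and Section~\ref{sec:main} states the main results and derives the earlier gap theorems from them. Section~\ref{sec:tolerant} builds the error-tolerant constraint systems. The hard cases are treated in Section~\ref{sec:gaps} and the tractable cases in Section~\ref{sec:tractable}, which also proves that the linear bound is optimal.

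\section{Separation, robustness and retracts}\label{sec:problems}
A \emph{template} $\bA$ is a structure with a finite non-empty universe $A$ and finitely many relations, each of positive finite arity. An \emph{instance} is a finite structure $\bI$ of the same signature. The elements of its universe $I$ are called \emph{variables}, and its \emph{solutions} are the homomorphisms $\bI\to\bA$. Substructures are always induced, an \emph{embedding} is an isomorphism onto a substructure, and maps act on tuples coordinatewise.

A \emph{pp-formula} is a conjunction of atomic formul{\ae}, equalities included, with some variables existentially quantified. Homomorphisms preserve pp-formul{\ae}. We write $\cF_t$ for the set of all pp-formul{\ae} whose free and bound variables are among $x_1,\dots,x_t$. Disallowing repeated conjuncts and quantifiers, this set is finite.

\begin{defn}[\cite{Ham}]
Let $\cF$ be a finite set of pp-formul{\ae} and let $S\subseteq I$. A map $f\colon S\to A$ is \emph{$\cF$-compatible} if $\bI\models\psi(v)$ implies $\bA\models\psi(f(v))$, for all $\psi\in\cF$ and all tuples $v$ with entries in $S$.
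\end{defn}

Each of the following problems takes an instance $\bI$ as input. In the last one, $k\geq1$ and $\cF$ are fixed.

\problem{Constraint satisfaction, $\CSP(\bA)$}{does $\bI$ have a solution?}
\problem{Nontrivial satisfaction, $\CSP_{\NTriv}(\bA)$}{does $\bI$ have a solution that is not constant?}
\problem{Separation, $\SEP(\bA)$}{given any two distinct variables, does some solution give them distinct values?}
\problem{Quasivariety membership, $\Q(\bA)$}{given any atomic formula $\alpha$ and tuple $v$ with $\bI\not\models\alpha(v)$, is there a solution $h$ with $\bA\not\models\alpha(h(v))$?}
\problem{Robust satisfiability, $(k,\cF)$-$\Robust(\bA)$}{is each $\cF$-compatible map from a $k$-element subset of $I$ to $A$ the restriction of a solution?}

All five problems are in $\NP$, since a polynomial number of solutions serves as a certificate. We denote their sets of NO instances by $\N_{\CSP}$, $\N_{\NTriv}$, $\N_{\SEP}$, $\N_{\Q}$ and $\N_{(k,\cF)}$.

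\begin{defn}
Let $C$ be a positive integer. A \emph{retract} of $\bI$ is the image of an endomorphism $\rho$ with $\rho\circ\rho=\rho$. We say that $\bI$ is \emph{$C$-retractive} if every non-empty $S\subseteq I$ is contained in a retract with at most $C|S|$ elements. We let $\Y_C$ be the class of $C$-retractive instances that have at least two elements and embed in a finite direct power of $\bA$.
\end{defn}

\begin{lem}\label{lem:YC}
Every member of $\Y_C$ is a YES instance of $\CSP(\bA)$, $\CSP_{\NTriv}(\bA)$, $\SEP(\bA)$ and $\Q(\bA)$, and of $(k,\cF)$-$\Robust(\bA)$ for all $k\geq 1$ and all finite $\cF\supseteq\cF_{Ck}$.
\end{lem}
\begin{proof}
The coordinate projections of the power provide the solutions needed for the first four problems. Now let $|S|=k$, and let $\rho$ retract $\bI$ onto a substructure $\mathbb J$ with $S\subseteq J$ and $|J|\leq Ck$. Take the conjunction of all atomic formul{\ae} true in $\mathbb J$, with one variable for each element, and quantify the variables for $J\setminus S$. The result is in $\cF_{Ck}$ and is satisfied in $\bI$ by the tuple listing $S$. Hence every $\cF$-compatible $f\colon S\to A$ extends to a homomorphism $g\colon\mathbb J\to\bA$, and $g\circ\rho$ is a solution extending $f$.
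\end{proof}

\section{Background: the Siggers ideal}\label{sec:back}
A \emph{polymorphism} of $\bA$ is a homomorphism $f\colon\bA^X\to\bA$, where $X$ is a finite non-empty set. Its \emph{diagonal} is the endomorphism $a\mapsto f(a,\dots,a)$. For $\pi\colon X\to X'$, the \emph{minor} $f^\pi\colon\bA^{X'}\to\bA$ is given by $f^\pi(g)=f(g\circ\pi)$. A \emph{Siggers operation}~\cite{Siggers,KMM} is a $4$-ary operation satisfying
\[
s(x,y,z,x)=s(y,x,y,z).
\]
We do not require it to be idempotent. The CSP dichotomy will be used in the following form.

\begin{thm}\label{thm:BZ}
Let $\bB$ be a template.
\begin{enumerate}[\quad\rm(1)]
\item {\rm(\cite{Bulatov,Zhuk})} If $\bB$ has a Siggers polymorphism, then $\CSP(\bB)$ is solvable in polynomial time.
\item {\rm(\cite[Theorem~1.4]{BOP})} Otherwise there is a function $\xi$ that assigns to each polymorphism $f\colon\bB^X\to\bB$ an element $\xi(f)\in X$, in such a way that $\xi(f^\pi)=\pi(\xi(f))$ for all $\pi\colon X\to X'$.
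\end{enumerate}
\end{thm}

\begin{defn}
The \emph{Siggers ideal} $\Sigma=\Sigma(\bA)$ is the set of diagonals of Siggers polymorphisms of $\bA$.
\end{defn}

If $s$ is a Siggers polymorphism and $d$ is an endomorphism, then $d\circ s$ and $s(d(x_1),\dots,d(x_4))$ are Siggers polymorphisms. So $\Sigma$ is a two-sided ideal, possibly empty, of the endomorphism monoid.

For $m\geq0$ and $w=(w_1,\dots,w_m)\in A^m$, let $\bA_w$ be $\bA$ with the unary relations $\{w_1\},\dots,\{w_m\}$ added. By definition, $\bA_w$ has a Siggers polymorphism if and only if some member of $\Sigma$ fixes $w$.

\begin{defn}
A set $W\subseteq A^m$ is \emph{accessible} if for every $w\in W$ there is $e\in\Sigma$ with $e(w)\in W$. A tuple $w\in W$ is \emph{maximal in $W$} if, whenever $d$ is an endomorphism with $d(w)\in W$, some endomorphism maps $d(w)$ back to $w$.
\end{defn}

Since $W$ is finite, every member of $W$ is mapped by some endomorphism to a maximal member.

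\begin{lem}\label{lem:accessible}
A set $W\subseteq A^m$ is accessible if and only if each maximal member of $W$ is fixed by some member of $\Sigma$.
\end{lem}
\begin{proof}
Suppose that $W$ is accessible and $w$ is maximal. Choose $e\in\Sigma$ with $e(w)\in W$, and then an endomorphism $d$ with $d(e(w))=w$. Then $d\circ e\in\Sigma$ fixes~$w$. Conversely, given $w\in W$, choose an endomorphism $d$ with $d(w)$ maximal in $W$, and then $e\in\Sigma$ fixing $d(w)$. Then $e\circ d\in\Sigma$ maps $w$ into $W$.
\end{proof}

\section{Main results}\label{sec:main}
Let $\N$ and $\Y$ be disjoint classes of instances. Following~\cite{Ham}, we say that $\bA$ satisfies $\GAP(\N,\Y)$ if every class of instances that includes $\Y$ and avoids $\N$ is $\NP$-hard under polynomial-time Karp reductions. The smaller the two classes, the stronger the assertion.

\begin{thm}[Linear Gap Theorem]\label{thm:main}
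Let $\bA$ be a template with Siggers ideal $\Sigma$. There is an integer $C$, depending only on $|A|$, for which the following hold.
\begin{enumerate}[\quad\rm(1)]
\item If $\Sigma\neq\varnothing$, then $\CSP(\bA)$ is in $\mathbf P$. Otherwise $\bA$ satisfies $\GAP(\N_{\CSP},\Y_C)$.
\item If for all distinct $a,b\in A$ there is $e\in\Sigma$ with $e(a)\neq e(b)$, then $\SEP(\bA)$ is in $\mathbf P$. Otherwise $\bA$ satisfies $\GAP(\N_{\SEP},\Y_C)$.
\item If for each relation $r$ of $\bA$, equality included, and each tuple $w\notin r$ of the same arity, there is $e\in\Sigma$ with $e(w)\notin r$, then $\Q(\bA)$ is in $\mathbf P$. Otherwise $\bA$ satisfies $\GAP(\N_{\Q},\Y_C)$.
\item Let $k\geq1$. If every $w\in A^k$ is fixed by some $e\in\Sigma$, then the problem $(k,\cF)$-$\Robust(\bA)$ is in $\mathbf P$ for every finite $\cF$. Otherwise $\bA$ satisfies $\GAP(\N_{(k,\cF)},\Y_C)$ for every finite $\cF\supseteq\cF_{Ck}$.
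\end{enumerate}
\end{thm}

The first sentence of (1) is Theorem~\ref{thm:BZ}(1), and is included for comparison. From now on $C$ denotes the constant of Theorem~\ref{thm:main}. With Lemma~\ref{lem:YC} we obtain the following dichotomies.

\begin{cor}
For every template $\bA$, each of $\SEP(\bA)$, $\Q(\bA)$ and $(k,\cF)$-$\Robust(\bA)$, where $k\geq 1$ and $\cF\supseteq\cF_{Ck}$, is in $\mathbf P$ if the corresponding condition of Theorem~\ref{thm:main} holds and is $\NP$-complete if it fails.
\end{cor}

The trichotomy takes the following form on arbitrary finite domains.

\begin{thm}[Gap Trichotomy for finite templates]\label{thm:tri}
Let $\bA$ be a template.
\begin{enumerate}[\quad\rm(1)]
\item If $\Sigma=\varnothing$, then $\bA$ satisfies $\GAP(\N_{\CSP},\Y_C)$.
\item If $\Sigma\neq\varnothing$ and $\id_A\notin\Sigma$, then $\CSP(\bA)$ is in $\mathbf P$, but $\GAP(\N_{(k,\cF)},\Y_C)$ holds for all $k\geq|A|$ and all finite $\cF\supseteq\cF_{Ck}$. If moreover every nonconstant polymorphism has a bijective diagonal, then $\GAP(\N_{\NTriv},\Y_C)$ holds.
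\item If $\id_A\in\Sigma$, then all five problems of Section~\ref{sec:problems} are in $\mathbf P$, for all $k$ and $\cF$.
\end{enumerate}
\end{thm}

Apart from the assertions about nontrivial solutions, this is immediate from Theorem~\ref{thm:main}. Those assertions are proved in Proposition~\ref{pro:nontriv} and Section~\ref{sec:tractable}.

The next result shows that the linear growth of $\cF$ is necessary. Its proof adapts Dechter's argument that enough local consistency implies global consistency~\cite{Dechter}.

\begin{thm}\label{thm:optimal}
Let $\bA$ be any template. Suppose that its relations have arity at most $t$, and that the formul{\ae} in the finite set $\cF$ have at most $t$ free variables. If $k\geq|A|(t-1)$, then $(k,\cF)$-$\Robust(\bA)$ is in $\mathbf P$.
\end{thm}

Thus, if $\mathbf P\neq\NP$ and $k$ is large, hardness requires a formula with more than $k/|A|$ free variables. By Theorem~\ref{thm:main}, formul{\ae} with $Ck$ variables in total suffice.

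\subsection{Recovering the earlier gap theorems}
A core without a weak near unanimity polymorphism has no cyclic polymorphism, and so has $\Sigma=\varnothing$ by~\cite[Theorem~1.4]{BOP}. Theorem~\ref{thm:main}(1) and Lemma~\ref{lem:YC} therefore give the hardness part of the All or Nothing Theorem~\cite{HJ} for all $k$ together, although our reductions are polynomial-time and theirs are first order.

For Boolean templates we use the names from~\cite{Ham} for the co-clone $\langle\Gamma\rangle$ of relations pp-definable from $\Gamma$. The six co-clones $\II_2,\IN_2,\II_0,\II_1,\II,\IN$ are those whose polymorphisms are all essentially unary. The last four are the ones among them that have a constant polymorphism.

\begin{cor}\label{cor:Boolean}
Let $\bA=\langle\{0,1\};\Gamma\rangle$ be a template.
\begin{enumerate}[\quad\rm(1)]
\item If $\langle\Gamma\rangle\in\{\II_2,\IN_2\}$, then $\bA$ satisfies $\GAP(\N_{\CSP},\Y_C)$.
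\item If $\langle\Gamma\rangle\in\{\II_0,\II_1,\II,\IN\}$, then $\bA$ satisfies $\GAP(\N_{\NTriv},\Y_C)$.
\item Otherwise all five problems are in $\mathbf P$, for all $k$ and $\cF$.
\end{enumerate}
\end{cor}
\begin{proof}
An essentially unary Siggers operation is constant, because the two sides of the Siggers identity have different variables in every position. So in the first two cases $\Sigma$ is the set of constant endomorphisms. A nonconstant essentially unary operation on $\{0,1\}$ has a bijective diagonal, so Theorem~\ref{thm:tri}(1) and (2) apply.

In the remaining case, Post's classification~\cite{Post} provides a polymorphism $\mu$ among $x\wedge y\wedge z$, $x\vee y\vee z$, majority and $x\oplus y\oplus z$. Each is idempotent and invariant under permuting its arguments. Hence $\mu(x_2,x_3,x_4)$ is a Siggers polymorphism with diagonal $\id_A$.
\end{proof}

Members of $\Y_C$ are separable and $(2,\cF_{2C})$-robust, so Corollary~\ref{cor:Boolean} implies the Gap Trichotomy Theorem of~\cite{Ham}. On larger domains the conditions of Theorem~\ref{thm:main} are all different, as the next two examples show.

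\begin{eg}
Let $\bB$ be a graph with a looped vertex $z$ adjacent to all vertices, and let $\bA$ be the disjoint union of $\bB$ and the triangle $\mathbb K_3$. The graph $\mathbb K_3^4$ is connected and $\mathbb K_3$ has no Siggers polymorphism, so every member of $\Sigma$ maps $\bA$ into $\bB$. Conversely, any homomorphism $\bA\to\bB$ is the diagonal of a Siggers polymorphism, obtained by sending all nonconstant tuples to $z$.

If $\bB$ is a single loop, then condition (1) holds and (2) fails. If $\bB$ is an edge with both ends looped, then (2) holds and (3) fails. If $\bB$ is a star with centre $z$, two looped leaves and one unlooped leaf, then (3) holds and (4) fails even for $k=1$.
\end{eg}

\begin{eg}
Let $k\geq2$ and $|A|=k+1$, and let the only relation of $\bA$ consist of the $(k+1)$-tuples with a repeated entry. Its polymorphisms form the S{\l}upecki clone, consisting of the essentially unary and the nonsurjective operations; see~\cite{Lau}. It follows that $\Sigma$ is the set of nonsurjective unary maps. So condition (4) holds for $k$ and fails for $k+1$.
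\end{eg}

\section{Tolerant constraint systems}\label{sec:tolerant}
This section does not involve the template. A \emph{3CNF-5 formula} is a formula in conjunctive normal form in which each clause has exactly three literals, on distinct variables, and each variable occurs in exactly five clauses. It is \emph{$\eta$-unsatisfiable} if every truth assignment falsifies at least a fraction $\eta$ of the clauses. We need two standard results.

\begin{thm}[Feige~\cite{Feige}]\label{thm:Feige}
There is a rational $0<\eta<1$ such that every language in $\NP$ has a polynomial-time reduction taking members to satisfiable 3CNF-5 formul{\ae} and nonmembers to $\eta$-unsatisfiable 3CNF-5 formul{\ae}.
\end{thm}

Taking disjoint copies of a formula preserves both properties, so the number of clauses may be assumed to exceed any given constant.

\begin{thm}[Explicit expanders]\label{thm:exp}
For every $\lambda>0$ there are an integer $D\geq 1$ and an algorithm that constructs, in time polynomial in $n$, a symmetric $n\times n$ matrix $H$ of nonnegative integers with row sums $D$, such that $\|Hz\|_2\leq\lambda D\|z\|_2$ for all $z$ orthogonal to the all-ones vector.
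\end{thm}
For one fixed $\lambda<1$ see~\cite[Section~2]{Dinur}; taking powers gives every $\lambda$. We fix $\theta=\eta/13$ and $\lambda=\theta/2$, take the corresponding $D$, and put $\Delta=15D^2$.

\subsection{The system}
Let $\varphi$ be a 3CNF-5 formula with clauses $K_1,\dots,K_n$, and let $H$ be as in Theorem~\ref{thm:exp}. For each $i\leq n$, let $K_{i,1},\dots,K_{i,D}$ be a list of clauses in which $K_p$ appears $H_{ip}$ times. Every clause appears $D$ times in these lists altogether. Hence every variable occurs in $K_{i,j}$ for exactly $5D$ pairs $(i,j)$.

Define a bipartite multigraph on the vertex set $U=\{1,\dots,n\}\times\{0,1\}$. Its edge set $E$ consists of the tuples $(i,j,x,j',i')$ such that the variable $x$ occurs in both $K_{i,j}$ and $K_{i',j'}$. This edge joins $(i,0)$ to $(i',1)$. Every vertex has degree $3D\cdot5D=\Delta$, and $|E|=\Delta n$. Let $E_u$ be the set of edges at $u$, and let $E_T=\bigcup_{u\in T}E_u$ for $T\subseteq U$.

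A \emph{label} for a vertex $u=(i,b)$ is a list $L=(L_1,\dots,L_D)$, where $L_j$ is a satisfying assignment to the three variables of $K_{i,j}$. Every vertex has a label. A label for $u$ determines a word in $\{0,1\}^{E_u}$, called its \emph{pattern}: the edge $(i,j,x,j',i')$ receives $L_j(x)$ if $u=(i,0)$, and $L_{j'}(x)$ if $u=(i',1)$.

\begin{defn}
Let $P_u$ be the set of words in $\{0,1\}^{E_u}$ that differ in at most $2\theta\Delta$ places from the pattern of some label for $u$. For $T\subseteq U$, let
\[
\Sol(T)=\{\tau\in\{0,1\}^{E_T}\mid \tau\rest{E_u}\in P_u\text{ for all }u\in T\}.
\]
\end{defn}

\begin{lem}\label{lem:sound}
If $\varphi$ is $\eta$-unsatisfiable, then $\Sol(U)=\varnothing$.
\end{lem}
\begin{proof}
Suppose $\sigma\in\Sol(U)$. For each $u$, choose a label $L^u$ whose pattern differs from $\sigma\rest{E_u}$ in at most $2\theta\Delta$ places. Call an edge \emph{bad} if the patterns at its two ends disagree on it. One of these patterns then differs from $\sigma$ on that edge, so there are at most $2n\cdot2\theta\Delta=4\theta|E|$ bad edges.

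Define a random truth assignment $\beta$ as follows. For each variable $x$, choose uniformly one of the $5D$ pairs $(i',j')$ with $x$ in $K_{i',j'}$, and put $\beta(x)=L^{(i',1)}_{j'}(x)$. Independently, choose a uniform pair $(i,j)$ and a uniform variable $x$ of $K_{i,j}$. With $(i',j')$ the pair chosen for $x$, the tuple $(i,j,x,j',i')$ is a uniformly random edge. So $L^{(i,0)}_j(x)\neq\beta(x)$ with probability at most $4\theta$.

If $\beta$ falsifies $K_{i,j}$, then it disagrees with $L^{(i,0)}_j$ on at least one of the three variables. This event therefore has probability at most $12\theta<\eta$. As $K_{i,j}$ is a uniformly random clause, some $\beta$ falsifies fewer than $\eta n$ clauses.
\end{proof}

\subsection{Closed sets}
\begin{lem}\label{lem:sparse}
If $T\subseteq U$ and $|T|\leq\theta n$, then at most $\theta\Delta|T|/2$ edges have both ends in $T$.
\end{lem}
\begin{proof}
Let $M_{pp'}$ be the number of variables common to $K_p$ and $K_{p'}$. The matrix $M$ is symmetric and nonnegative with row sums $15$, so its operator norm is $15$. The number of edges from $(i,0)$ to $(i',1)$ is $(HMH)_{ii'}$.

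Write $T=(X\times\{0\})\cup(X'\times\{1\})$. Let $z$ and $z'$ be the components of the indicator vectors of $X$ and $X'$ orthogonal to the all-ones vector. The number of edges inside $T$ is
\begin{align*}
\frac{\Delta|X||X'|}{n}+(Hz)^{\mathsf T}M(Hz')
&\leq\frac{\Delta|X||X'|}{n}+\lambda^2\Delta\sqrt{|X||X'|}\\
&\leq\Delta|T|\Bigl(\frac{|T|}{4n}+\frac{\lambda}{2}\Bigr)\leq\frac{\theta\Delta|T|}{2}.\qedhere
\end{align*}
\end{proof}

Call $T\subseteq U$ \emph{closed} if each vertex outside $T$ has at most $\theta\Delta$ edges to $T$.

\begin{lem}\label{lem:closure}
Every $Z\subseteq U$ has a least closed superset $\cl(Z)$, which can be computed in polynomial time. If $|Z|\leq\theta n/2$, then $|\cl(Z)|\leq2|Z|$. In all cases $|\cl(Z)|\leq4|Z|/\theta$.
\end{lem}
\begin{proof}
Starting from $Z$, repeatedly add a vertex that has more than $\theta\Delta$ edges to the current set. The final set is closed, and by induction it is contained in every closed superset of $Z$.

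The empty set is closed, so suppose $1\leq|Z|\leq\theta n/2$. If $|Z|$ vertices were added, we would at that point have a set of $2|Z|\leq\theta n$ vertices spanning more than $\theta\Delta|Z|$ edges. This contradicts Lemma~\ref{lem:sparse}. Finally, if $|Z|>\theta n/2$, then $|\cl(Z)|\leq2n<4|Z|/\theta$.
\end{proof}

The next lemma holds whether or not $\varphi$ is satisfiable.

\begin{lem}\label{lem:local}
Let $T$ be closed, and let $T\subseteq T'\subseteq U$ with $|T'|\leq\theta n$. Then every $\tau\in\Sol(T)$ extends to a member of $\Sol(T')$. In particular, taking $T=\varnothing$, we have $\Sol(T')\neq\varnothing$.
\end{lem}
\begin{proof}
We use induction on the size of $Z=T'\setminus T$, the case $Z=\varnothing$ being trivial. By Lemma~\ref{lem:sparse}, some $u\in Z$ has at most $\theta\Delta$ edges to $Z$. It also has at most $\theta\Delta$ edges to $T$, because $T$ is closed. Extend $\tau$ to a member of $\Sol(T'\setminus\{u\})$. At most $2\theta\Delta$ edges at $u$ have now received values. Give the other edges at $u$ their values in the pattern of any one label for $u$. The resulting word on $E_u$ lies in $P_u$.
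\end{proof}

When $\varphi$ is satisfiable, we fix a satisfying assignment $\beta$ and define $\sigma^*\in\{0,1\}^E$ by $\sigma^*(i,j,x,j',i')=\beta(x)$.

\begin{lem}\label{lem:repair}
Let $\varphi$ be satisfiable and let $T$ be closed.
\begin{enumerate}[\quad\rm(1)]
\item If $u\notin T$, then every word in $\{0,1\}^{E_u}$ that agrees with $\sigma^*$ on $E_u\setminus E_T$ lies in $P_u$.
\item If $\tau\in\Sol(T)$ is extended by the values of $\sigma^*$ on $E\setminus E_T$, then the result lies in $\Sol(U)$.
\end{enumerate}
\end{lem}
\begin{proof}
The word $\sigma^*\rest{E_u}$ is the pattern of the label formed by restrictions of $\beta$, and $|E_u\cap E_T|\leq\theta\Delta$ for $u\notin T$. This proves (1), and (2) follows.
\end{proof}

\section{Towards the Gap Theorem: $\NP$-gaps}\label{sec:gaps}
All of our hardness results come from the following reduction. Put
\[
C=\lceil4/\theta\rceil(\Delta+1)|A|^{2^\Delta}\qquad\text{and}\qquad\gamma=\theta/2,
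\]
and let $q\geq2$ be an upper bound for the arities of the relations of $\bA$.

\begin{thm}\label{thm:reduction}
From a 3CNF-5 formula $\varphi$ with $n\geq4q/\theta$ clauses, one can construct in polynomial time an instance $\bI$ with $|I|\leq Cn$ and an embedding $c\colon\bA\to\bI$ with the following properties.
\begin{enumerate}[\quad\rm(a)]
\item If $\varphi$ is satisfiable, then $\bI$ embeds in a finite power of $\bA$ and is $C$-retractive.
\item Let $\varphi$ be $\eta$-unsatisfiable, let $m\geq0$ and let $w\in A^m$. If some solution $h$ has $h(c(w))=w$, then some member of $\Sigma$ fixes $w$.
\item For each $S\subseteq I$ with $|S|\leq\gamma n$ there is a map $f\colon S\to A$, with $f(c(a))=a$ whenever $c(a)\in S$, that extends to a homomorphism on each substructure of $\bI$ that contains $S$ and has at most $\gamma n$ elements.
\item Each element of $I$ is in the image of a homomorphism $\bA^X\to\bI$, for some finite non-empty $X$, that sends $(a,\dots,a)$ to $c(a)$ for all $a\in A$.
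\end{enumerate}
\end{thm}

\subsection{The instance}
Form the system of Section~\ref{sec:tolerant}. A \emph{local function at $u\in U$} is a pair $p=(u,g)$ with $g\in A^{P_u}$. If $u\in T$ and $\tau\in\Sol(T)$, we write $p(\tau)=g(\tau\rest{E_u})$.

Call a closed set $T$ \emph{admissible} if $|T|\leq\theta n$, or if $T=U$ and $\varphi$ is satisfiable. By Lemmas~\ref{lem:local} and~\ref{lem:repair}, $\Sol(T)\neq\varnothing$ for admissible $T$. By Lemma~\ref{lem:closure} and the bound on $n$, the closure of any set of at most $2q$ vertices is admissible.

\begin{lem}\label{lem:valid}
Let $\alpha(x_1,\dots,x_m)$ be an atomic formula with $1\leq m\leq q$, and let $p_1,\dots,p_m$ be local functions at $u_1,\dots,u_m$. The statement
\[
\bA\models\alpha(p_1(\tau),\dots,p_m(\tau))\quad\text{for all }\tau\in\Sol(T)\tag{$*$}
\]
has the same truth value for all admissible sets $T\supseteq\{u_1,\dots,u_m\}$.
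\end{lem}
\begin{proof}
Every such $T$ contains the admissible set $T_0=\cl(\{u_1,\dots,u_m\})$. The restriction map $\Sol(T)\to\Sol(T_0)$ is surjective, by Lemma~\ref{lem:local} or Lemma~\ref{lem:repair}(2), and it does not change the values $p_i(\tau)$.
\end{proof}

When $(*)$ holds, we say that $\alpha(p_1,\dots,p_m)$ is \emph{valid}. Write $p\sim p'$ if $p=p'$ is valid. Any $2q$ local functions can be evaluated over one admissible set. It follows that $\sim$ is an equivalence relation, and that validity is unchanged when each $p_i$ is replaced by an equivalent local function.

Let $I$ be the set of $\sim$-classes, and write $[u,g]$ for the class of $(u,g)$. For each relation symbol $r$, let $r^{\bI}$ consist of the tuples of classes on which $r$ is valid. There are at most $2n|A|^{2^\Delta}\leq Cn$ local functions. Each validity test can be made over a set $T_0$ of at most $2q$ vertices, for which $\Sol(T_0)$ can be listed by brute force. Thus $\bI$ is computable in polynomial time.

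Three facts follow directly from the definition of validity.
\begin{enumerate}[\quad\rm(i)]
\item For each $u$, the map $\iota_u\colon g\mapsto[u,g]$ is a homomorphism $\bA^{P_u}\to\bI$.
\item If $g$ is constant with value $a$, then $[u,g]$ does not depend on $u$; call it $c(a)$. The map $c$ is an embedding, since $\Sol(T)\neq\varnothing$ for admissible $T$.
\item For $\epsilon\in E_u$, let $\pi_{u,\epsilon}\colon P_u\to\{0,1\}$ be evaluation at $\epsilon$. If $\epsilon$ joins $u$ to $v$ and $g\in A^{\{0,1\}}$, then $[u,g\circ\pi_{u,\epsilon}]=[v,g\circ\pi_{v,\epsilon}]$, because both local functions take the value $g(\tau(\epsilon))$ at $\tau$.
\end{enumerate}

We fix one representative of each class. For $S\subseteq I$, let $T(S)$ be the closure of the set of vertices of the representatives of members of $S$. Note that $S\subseteq S'$ implies $T(S)\subseteq T(S')$.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
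Property (d) follows from (i) and (ii).

(a) Let $\varphi$ be satisfiable and put $\Omega=\Sol(U)$. Since $U$ is admissible, Lemma~\ref{lem:valid} shows that sending the class of $p$ to the function $\sigma\mapsto p(\sigma)$ is a well-defined embedding of $\bI$ in $\bA^\Omega$. We identify $\bI$ with its image.

Let $S\subseteq I$ be non-empty and put $T=T(S)$, so that $1\leq|T|\leq4|S|/\theta$. For $\sigma\in\Omega$, let $\kappa(\sigma)$ agree with $\sigma$ on $E_T$ and with $\sigma^*$ elsewhere. By Lemma~\ref{lem:repair}(2), $\kappa$ maps $\Omega$ into $\Omega$, and clearly $\kappa\circ\kappa=\kappa$. Hence the map $\rho\colon F\mapsto F\circ\kappa$ is an endomorphism of $\bA^\Omega$ with $\rho\circ\rho=\rho$. We examine its effect on an element $[u,g]$ of $I$.

\emph{Case $1$: $u\in T$.} Then $\kappa$ changes nothing on $E_u$, so $\rho$ fixes $[u,g]$. In particular $\rho$ fixes every member of $S$.

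\emph{Case $2$: $u\notin T$.} For $y\in P_u$, let $y'$ agree with $y$ on $E_u\cap E_T$ and with $\sigma^*$ on $E_u\setminus E_T$. By Lemma~\ref{lem:repair}(1) we have $y'\in P_u$, so we may define $g'\in A^{P_u}$ by $g'(y)=g(y')$. As $\kappa(\sigma)\rest{E_u}=(\sigma\rest{E_u})'$, we get $\rho([u,g])=[u,g']$. If $u$ has no neighbour in $T$, then $g'$ is constant, and by (ii) the element $[u,g']$ is also represented at a vertex of $T$.

Thus $\rho$ restricts to a retraction of $\bI$ whose image contains $S$. Every element of this image is represented at a vertex in $T$ or adjacent to $T$. The image therefore has at most $(\Delta+1)|T|\,|A|^{2^\Delta}\leq C|S|$ elements.

(b) Suppose that $h(c(w))=w$ and that no member of $\Sigma$ fixes $w$. Then $\bA_w$ has no Siggers polymorphism; let $\xi$ be given by Theorem~\ref{thm:BZ}(2) for $\bA_w$. By (i) and (ii), each map $f_u=h\circ\iota_u\colon A^{P_u}\to A$ is a polymorphism of $\bA_w$. Put $y_u=\xi(f_u)\in P_u$. If $\epsilon$ joins $u$ to $v$, then (iii) gives $f_u^{\pi_{u,\epsilon}}=f_v^{\pi_{v,\epsilon}}$, and hence
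\[
y_u(\epsilon)=\xi\bigl(f_u^{\pi_{u,\epsilon}}\bigr)=\xi\bigl(f_v^{\pi_{v,\epsilon}}\bigr)=y_v(\epsilon).
\]
So the words $y_u$ combine to a member of $\Sol(U)$, contrary to Lemma~\ref{lem:sound}.

(c) By Lemma~\ref{lem:closure}, $|T(S)|\leq\theta n$. Choose $\tau\in\Sol(T(S))$, and let $f$ send each member of $S$ to the value of its representative at $\tau$. If $c(a)\in S$, then its representative is equivalent to the constant function $a$ at the same vertex, so $f(c(a))=a$ by Lemma~\ref{lem:valid}.

Now let $S\subseteq S'\subseteq I$ with $|S'|\leq\gamma n$. Then $|T(S')|\leq\theta n$, so Lemma~\ref{lem:local} extends $\tau$ to some $\tau'\in\Sol(T(S'))$. Evaluating representatives at $\tau'$ gives a map $S'\to A$ that extends $f$. By Lemma~\ref{lem:valid} it is a homomorphism.
\end{proof}

\begin{remark}
By (c), every substructure of $\bI$ with at most $(\gamma/C)|I|$ elements has a solution, even when $\bI$ has none. So the tests in $\cF_{Ck}$ do not reveal unsatisfiability until $k$ reaches a constant fraction of $|I|$, while the YES instances are robust throughout this range.
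\end{remark}

\subsection{The four gaps}
\begin{lem}\label{lem:miss}
If $W\subseteq A^m$ is not accessible, then there is $w\in W$ such that, whenever $\varphi$ is $\eta$-unsatisfiable, no solution of $\bI$ maps $c(w)$ into $W$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:accessible}, some maximal $w\in W$ is fixed by no member of $\Sigma$. Suppose that $h$ is a solution with $h(c(w))\in W$. As $h\circ c$ is an endomorphism and $w$ is maximal, there is an endomorphism $d$ with $d(h(c(w)))=w$. The solution $d\circ h$ contradicts Theorem~\ref{thm:reduction}(b).
\end{proof}

\begin{proof}[Proof of the gap properties in Theorem~\ref{thm:main}]
If $|A|=1$, then $\id_A\in\Sigma$ and all four conditions hold. So assume $|A|\geq2$. Then $|I|\geq2$, and Theorem~\ref{thm:reduction}(a) gives $\bI\in\Y_C$ for satisfiable $\varphi$. By Theorem~\ref{thm:Feige}, it remains to show that $\bI$ is a NO instance of the relevant problem whenever $\varphi$ is $\eta$-unsatisfiable and $n$ exceeds a suitable constant.

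(1) If $\Sigma=\varnothing$, then Theorem~\ref{thm:reduction}(b) with $m=0$ shows that $\bI$ has no solution.

(2) If the condition fails, then $W=\{(a,b)\in A^2\mid a\neq b\}$ is not accessible. Lemma~\ref{lem:miss} gives $a\neq b$ such that every solution identifies the distinct variables $c(a)$ and $c(b)$.

(3) If the condition fails for $r$, then the complement of $r^{\bA}$ is not accessible. Lemma~\ref{lem:miss} gives $w\notin r^{\bA}$ such that every solution maps $c(w)$ into $r^{\bA}$. Since $c$ is an embedding, $c(w)\notin r^{\bI}$.

(4) Let $w\in A^k$ be fixed by no member of $\Sigma$. By Theorem~\ref{thm:reduction}(b), no solution maps $c(w)$ to $w$. Let $t$ bound the total number of variables in each formula of $\cF$, and assume $\gamma n\geq k+t$. We have $|I|>\gamma n$, since otherwise property (c) with $S=I$ would give a solution mapping $c(w)$ to $w$.

Choose a $k$-element set $S\subseteq I$ containing the entries of $c(w)$, and take $f\colon S\to A$ from property (c). Then $f(c(w))=w$, so $f$ does not extend to a solution. To see that $f$ is $\cF$-compatible, suppose $\bI\models\psi(v)$, where $\psi\in\cF$ and $v$ has entries in $S$. Adding witnesses for the quantifiers to $S$ gives a substructure with at most $k+t$ elements in which $\psi(v)$ holds. The map $f$ extends to a homomorphism on this substructure, so $\bA\models\psi(f(v))$.
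\end{proof}

\subsection{Nontrivial solutions}
\begin{pro}\label{pro:nontriv}
If $\id_A\notin\Sigma$ and every nonconstant polymorphism of $\bA$ has a bijective diagonal, then $\bA$ satisfies $\GAP(\N_{\NTriv},\Y_C)$.
\end{pro}
\begin{proof}
As before, $|A|\geq2$ and satisfiable formul{\ae} give members of $\Y_C$. Let $\varphi$ be $\eta$-unsatisfiable, let $h$ be a solution, and put $d=h\circ c$. If $d$ were bijective, it would be an automorphism of the finite structure $\bA$. Applying Theorem~\ref{thm:reduction}(b) to the solution $d^{-1}\circ h$ and a tuple listing $A$ would then give $\id_A\in\Sigma$. So $d$ is not bijective.

For each homomorphism $\iota$ as in property (d), the polymorphism $h\circ\iota$ has diagonal $d$ and is therefore constant. Its value is the single value of $d$. The images of these homomorphisms cover $I$, so $h$ is constant.
\end{proof}

\section{Towards the Gap Theorem: tractability}\label{sec:tractable}
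The first algorithm refines the method of pinning variables to constants in~\cite[Proposition~3.2]{Jackson}. Only tuples fixed by a member of $\Sigma$ need to be tried.

\begin{lem}\label{lem:query}
Let $W\subseteq A^m$ be accessible. Given an instance $\bI$ and $v\in I^m$, one can decide in polynomial time whether some solution maps $v$ into $W$.
\end{lem}
\begin{proof}
Solutions can be composed with endomorphisms. So some solution maps $v$ into $W$ if and only if some solution maps $v$ to a maximal member $w$ of $W$. For each such $w$, this is an instance of $\CSP(\bA_w)$. By Lemma~\ref{lem:accessible}, $\bA_w$ has a Siggers polymorphism, and Theorem~\ref{thm:BZ}(1) applies.
\end{proof}

\begin{proof}[Proof of the tractability statements in Theorems~\ref{thm:main} and~\ref{thm:tri}]
Condition (2) of Theorem~\ref{thm:main} says that the disequality relation is accessible. Applying Lemma~\ref{lem:query} to all pairs of distinct variables then decides both $\SEP(\bA)$ and $\CSP_{\NTriv}(\bA)$.

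Condition (3) says that the complement of each relation, equality included, is accessible. To decide $\Q(\bA)$, apply the lemma to every tuple outside the corresponding relation of $\bI$.

Condition (4) says that every singleton subset of $A^k$ is accessible. For fixed $k$ and $\cF$, the $\cF$-compatible assignments on $k$ variables can be listed in polynomial time, and the lemma tests whether each one extends.

Finally, if $\id_A\in\Sigma$, then all four conditions hold, for every $k$.
\end{proof}

The second algorithm needs no polymorphisms.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Let $\cG$ consist of $\cF$ together with the atomic formul{\ae} $r(x_1,\dots,x_m)$, one for each relation symbol $r$. Every restriction of a solution is $\cG$-compatible, and every $\cG$-compatible map defined on all of $I$ is a solution.

Consider in turn each $\cF$-compatible assignment on $k$ variables. If it is not $\cG$-compatible, then it does not extend, and we reject. Otherwise extend it one variable at a time, each time choosing any value that preserves $\cG$-compatibility, and reject if there is no such value. Accept if every assignment is extended to all of $I$. This takes polynomial time, and acceptance is clearly correct.

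Suppose that we reject because a $\cG$-compatible map $f\colon S\to A$, with $|S|\geq k$, cannot be extended to a variable $x$. For each $a\in A$, there are $\psi_a\in\cG$ and a tuple $v_a$ from $S\cup\{x\}$ such that $\bI\models\psi_a(v_a)$, but the extension of $f$ by $x\mapsto a$ does not preserve this. Since $f$ is $\cG$-compatible, $v_a$ contains $x$, and so it has at most $t-1$ entries from $S$. Over all $a$ there are at most $|A|(t-1)\leq k$ such entries. Choose a $k$-element set $S_0\subseteq S$ containing them.

The map $f\rest{S_0}$ is $\cF$-compatible. A solution $h$ extending it would fail to preserve $\psi_a(v_a)$ for $a=h(x)$, which is impossible. Hence $\bI$ is a NO instance.
\end{proof}

\section{Conclusion}
A single reduction yields gaps for satisfiability, separation, quasivariety membership and robust satisfiability over every finite template at which the problem is hard. The Siggers ideal determines which templates these are, and the size of the local tests is optimal up to a constant factor.

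Some questions remain. We have not classified $\CSP_{\NTriv}(\bA)$ on arbitrary finite domains: Proposition~\ref{pro:nontriv} covers the Boolean case and cores, but it is only a sufficient condition for a gap. Our constant $C$ is very large, and we have not identified the least $\cF$ that makes robust satisfiability hard for a given $k$. Finally, we do not know whether the gaps for $\Y_C$ can be established without the PCP Theorem, or by first order reductions as in~\cite{HJ}.

\begin{thebibliography}{99}
\bibitem{AGK} S. Abramsky, G. Gottlob and P. G. Kolaitis, Robust constraint satisfaction and local hidden variables in quantum mechanics, in \emph{Proc. IJCAI 2013}, 440--446.
\bibitem{AR} M. Alekhnovich and A. A. Razborov, Lower bounds for polynomial calculus: non-binomial case, in \emph{Proc. FOCS 2001}, 190--199.
\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy, Proof verification and the hardness of approximation problems, \emph{J. ACM} 45 (1998), 501--555.
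\bibitem{AS} S. Arora and S. Safra, Probabilistic checking of proofs: a new characterization of NP, \emph{J. ACM} 45 (1998), 70--122.
\bibitem{BBKO} L. Barto, J. Bul\'in, A. Krokhin and J. Opr\v sal, Algebraic approach to promise constraint satisfaction, \emph{J. ACM} 68(4) (2021), Article 28.
\bibitem{BOP} L. Barto, J. Opr\v sal and M. Pinsker, The wonderland of reflections, \emph{Israel J. Math.} 223 (2018), 363--398; arXiv:1510.04521.
\bibitem{BSVV} A. Bhangale, R. Saptharishi, G. Varma and R. Venkat, On fortification of projection games, arXiv:1504.05556.
\bibitem{Bulatov} A. A. Bulatov, A dichotomy theorem for nonuniform CSPs, in \emph{Proc. FOCS 2017}, 319--330.
\bibitem{Dechter} R. Dechter, From local to global consistency, \emph{Artificial Intelligence} 55 (1992), 87--107.
\bibitem{Dinur} I. Dinur, The PCP theorem by gap amplification, \emph{J. ACM} 54(3) (2007), Article 12.
\bibitem{FV} T. Feder and M. Y. Vardi, The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory, \emph{SIAM J. Comput.} 28 (1998), 57--104.
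\bibitem{Feige} U. Feige, A threshold of $\ln n$ for approximating set cover, \emph{J. ACM} 45 (1998), 634--652.
\bibitem{Gottlob} G. Gottlob, On minimal constraint networks, \emph{Artificial Intelligence} 191--192 (2012), 42--60.
\bibitem{Ham} L. Ham, Gap theorems for robust satisfiability: Boolean CSPs and beyond, arXiv:1610.09574.
\bibitem{HJ} L. Ham and M. Jackson, All or nothing: toward a promise problem dichotomy for constraint problems, in \emph{Proc. CP 2017}; arXiv:1611.00886.
\bibitem{Jackson} M. Jackson, Flexible constraint satisfiability and a problem in semigroup theory, arXiv:1512.03127.
\bibitem{KMM} K. Kearnes, P. Markovi\'c and R. McKenzie, Optimal strong Mal'cev conditions for omitting type 1 in locally finite varieties, \emph{Algebra Universalis} 72 (2014), 91--100.
\bibitem{Lau} D. Lau, \emph{Function Algebras on Finite Sets}, Springer, 2006.
\bibitem{Mosh} D. Moshkovitz, Parallel repetition from fortification, in \emph{Proc. FOCS 2014}, 414--423.
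\bibitem{Post} E. L. Post, \emph{The Two-Valued Iterative Systems of Mathematical Logic}, Princeton University Press, 1941.
\bibitem{Schaefer} T. J. Schaefer, The complexity of satisfiability problems, in \emph{Proc. STOC 1978}, 216--226.
\bibitem{Siggers} M. H. Siggers, A strong Mal'cev condition for locally finite varieties omitting the unary type, \emph{Algebra Universalis} 64 (2010), 15--20.
\bibitem{SS} M. Sipser and D. A. Spielman, Expander codes, \emph{IEEE Trans. Inform. Theory} 42 (1996), 1710--1722.
\bibitem{Zhuk} D. Zhuk, A proof of the CSP dichotomy conjecture, \emph{J. ACM} 67(5) (2020), Article 30.
\end{thebibliography}

\end{document}
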